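# ASSOCIATIVITY OF THE STAR PRODUCT CHARACTERIZES SIC-POVMs: EXACT CONVERSE AND SHARP STABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filippov and Man'ko showed that associativity of the star product imposes a quadratic relation on the triple products of a symmetric informationally complete measurement (SIC-POVM). We prove that this relation, with linear normalization conditions, is also sufficient. Neither a Hilbert space nor the moduli of the triple products are assumed. The converse is stable. If the relation holds with residual $\varepsilon\le c\sqrt d$, the array lies within $C\varepsilon/\sqrt d$ of the triple products of equiangular operators on $\mathbb C^d$, and these operators are equally close to rank-1 projectors. The constants are absolute, and both the rate and the threshold are of optimal order. Qubits and mutually unbiased bases are also considered.

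## 1. Introduction

In the probability representation of quantum mechanics, a state is a probability distribution. Operators become functions, called symbols, and their product becomes a star product defined by a kernel.

A SIC-POVM [1, 2] gives such a representation with the fewest possible outcomes. It is built from $d^2$ rank-1 projectors $\Pi_i$ on $\mathbb C^d$, $d\ge2$, with

$$
\operatorname{Tr}\Pi_i\Pi_j=g_{ij}:=w\delta_{ij}+1-w,\qquad w:=\frac d{d+1}.
$$

Filippov and Man'ko [3] expressed its kernel through the triple products $T_{ijk}=\operatorname{Tr}\Pi_i\Pi_j\Pi_k$. These satisfy the linear conditions

$$
T_{ijk}=T_{jki},\qquad T_{iij}=g_{ij},\qquad \sum_kT_{ijk}=d\,g_{ij},\tag{1}
$$

$$
T_{ijk}=\overline{T_{kji}}.\tag{2}
$$

Their central result is that associativity forces the vanishing of

$$
R_{ijkl}:=\sum_m\big(T_{ijm}T_{mkl}-T_{iml}T_{jkm}\big)-w\big(g_{ij}g_{kl}-g_{jk}g_{il}\big).\tag{3}
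$$

They obtained this as a necessary condition.

Sufficient conditions are known under additional assumptions. Appleby, Flammia, and Fuchs [4, Theorem 3] prescribe the moduli of $T_{ijk}$ and a cocycle identity for its phases, so that $T$ factors through a matrix of overlaps from the outset. The Lie and Jordan algebraic criteria of [4, 5] start from a basis of the $d\times d$ matrices. All these criteria concern exact solutions.

A proof that SIC-POVMs exist in every dimension was recently announced by Radchenko and Wheeler, building on [6, 7]; see the account in [8]. We do not use it. Our question is which arrays solve the star-product equations, exactly or approximately.

Call a complex array $T$ of size $d^2\times d^2\times d^2$ *admissible* if it satisfies (1) and (2). We measure its residual by the norms of $R$ and of one partial trace of $R$:

$$
\varepsilon(T)^2:=\sum_{i,j,k,l}|R_{ijkl}|^2+\sum_{i,l}\Big|\sum_jR_{ijjl}\Big|^2.\tag{4}
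$$

We show that $\varepsilon=0$ singles out the SIC-POVMs, and that the Hilbert space $\mathbb C^d$ can still be recovered when $\varepsilon\le c\sqrt d$. The recovery fails at a constant multiple of this threshold.

Two ingredients have precedents. The correspondence between exactly associative normalized kernels and direct sums of matrix algebras is classical [9, 10]. Correcting an algebraic structure by a quadratically convergent iteration is familiar from Banach algebra theory [11], and Kitaev [12] proved a dimension-independent stability theorem for approximate $C^*$-algebras. His hypotheses involve an approximate $C^*$-norm, which a bare array does not supply. We therefore prove a Euclidean stability estimate, and then show that only one matrix block can occur.

Section 2 treats generic kernels. Section 3 studies equiangular families in direct sums of matrix algebras. Section 4 contains the main results. Section 5 deals with qubits and mutually unbiased bases, and Sec. 6 concludes.

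Throughout, $\|\cdot\|$ is the Euclidean (Hilbert–Schmidt) norm and $\|\cdot\|_{\rm op}$ is the operator norm. All constants, including those in $O(\cdot)$, are absolute.

## 2. Generic Star-Product Kernels

### 2.1. Exact Kernels and the Defect

Let $\mathfrak A=\bigoplus_\nu M_{k_\nu}(\mathbb C)$ have dimension $n=\sum_\nu k_\nu^2$, and equip it with the trace $\tau=\sum_\nu k_\nu\operatorname{Tr}_\nu$. A Hermitian basis with $\tau(F_aF_b)=\delta_{ab}$ serves as both quantizer and dequantizer. We call $t_{abc}=\tau(F_aF_bF_c)$ an *exact kernel*. A calculation with matrix units gives

$$
\sum_aF_aYF_a=\bigoplus_\nu\frac{\operatorname{Tr}Y_\nu}{k_\nu}\,1_\nu,\qquad \sum_aF_a^2=1.\tag{5}
$$

The first map is the orthogonal projection onto the center of $\mathfrak A$.

By a *kernel* we mean any $n\times n\times n$ array with $t_{abc}=t_{bca}=\overline{t_{cba}}$. Put

$$
A_{abcf}=\sum_h(t_{abh}t_{hcf}-t_{bch}t_{hfa}),\qquad M_{ab}=\sum_{c,h}t_{ahc}t_{chb},
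$$

and define the *defect* $\delta(t)=\|A\|+\|M-1\|$. Exact kernels have defect zero.

View $t$ as an $n\times n^2$ matrix, with any one index singled out. Its Gram matrix is $M$. Hence contracting $t$ with an array $u$, over one or two indices, gives an array of norm at most

$$
\|M\|_{\rm op}^{1/2}\,\|u\|.\tag{6}
$$

In particular, if $t^0$ is exact, then

$$
\delta(t)=O\big(\|t-t^0\|+\|t-t^0\|^2\big).\tag{7}
$$

### 2.2. Correction of a Nearly Associative Kernel

**Theorem 1.** *There is an absolute $\delta_0>0$ such that every kernel $t$, of any size, with $\delta(t)\le\delta_0$ lies within $O(\delta(t))$ of an exact kernel.*

*Proof.* Let $\delta=\delta(t)\le1/2$. Define Hermitian matrices $(L_a)_{cb}=t_{abc}$, and set $\Delta_{ab}=L_aL_b-\sum_ht_{abh}L_h$. Cyclicity gives

$$
\operatorname{Tr}L_aL_b=M_{ab},\qquad\sum_aL_a^2=M,\qquad\sum_{a,b}\|\Delta_{ab}\|^2=\|A\|^2 .
$$

Thus $M$ is real and symmetric, with spectrum in $[1/2,3/2]$. Orthonormalize the $L_a$ and form a new kernel:

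$$
F_a=\sum_b(M^{-1/2})_{ab}L_b,\qquad t'_{abc}=\operatorname{Tr}F_aF_bF_c .
$$

We claim that

$$
\|t'-t\|=O(\delta),\qquad\delta(t')=O(\delta^2).\tag{8}
$$

*Size of the step.* The array

$$
\theta_{abc}=\operatorname{Tr}L_aL_bL_c=\sum_ht_{abh}M_{hc}+\operatorname{Tr}\Delta_{ab}L_c
$$

satisfies $\|\theta-t\|=O(\delta)$ by (6). We obtain $t'$ by applying $M^{-1/2}$ to each index of $\theta$. Since $\|M^{-1/2}-1\|=O(\delta)$, the bound (6) gives $\|t'-t\|=O(\delta)$.

*Associativity of $t'$.* Let $\mathcal P$ be the orthogonal projection onto the span of the $L_a$, and let $\Gamma_{ab}=(1-\mathcal P)(F_aF_b)$. The bound on $\Delta$ gives $\sum_{a,b}\|\Gamma_{ab}\|^2=O(\delta^2)$. The span is closed under adjoints, so

$$
\sum_ht'_{abh}t'_{hcf}=\operatorname{Tr}F_aF_bF_cF_f-\operatorname{Tr}\Gamma_{ab}\Gamma_{cf}.\tag{9}
$$

The first term is cyclic and cancels in $A'$. By the Cauchy–Schwarz inequality, $\|A'\|=O(\delta^2)$.

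*Normalization of $t'$.* Put $Z=\sum_hF_h^2-1$. By (9),

$$
M'_{ab}-\delta_{ab}=\operatorname{Tr}\big[(\mathcal PZ)F_bF_a\big]+\operatorname{Tr}Z\Gamma_{ba}-\sum_h\operatorname{Tr}\Gamma_{ah}\Gamma_{hb}.\tag{10}
$$

With $K=1-M^{-1}$, so that $\|K\|=O(\delta)$, we have

$$
Z=M^{-1}(M-1)^2+K-\sum_{a,b}K_{ab}L_aL_b .
$$

For every matrix $Y$,

$$
\sum_{a,b}|\operatorname{Tr}YL_aL_b|^2\le\|M\|_{\rm op}\sum_a\|YL_a\|^2\le\|M\|_{\rm op}^2\|Y\|^2.\tag{11}
$$

By duality, $\|\sum K_{ab}L_aL_b\|=O(\delta)$, and so $\|Z\|=O(\delta)$. The last two terms in (10) therefore define matrices of norm $O(\delta^2)$. Next,

$$
\operatorname{Tr}ZL_c=\operatorname{Tr}\big[M^{-1}(M-1)^2L_c\big]+\sum_{a,b}K_{ab}(t_{abc}-\theta_{abc}).
$$

As a vector indexed by $c$, this has norm $O(\delta^2)$. Hence $\|\mathcal PZ\|=O(\delta^2)$. Inequality (11) holds for the $F_a$ with another constant, so the first term of (10) also has norm $O(\delta^2)$. This proves (8).

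*Passage to the limit.* For small $\delta_0$, each repetition of $t\mapsto t'$ at least halves the defect. The iterates converge to a kernel $t^0$ with $\delta(t^0)=0$ and $\|t-t^0\|=O(\delta)$.

The matrices $L_a$ of $t^0$ are orthonormal and satisfy $t^0_{abc}=\operatorname{Tr}L_aL_bL_c$. They span a $*$-algebra containing $\sum_aL_a^2=1$. This algebra is $\bigoplus_\nu M_{k_\nu}(\mathbb C)$, acting with some multiplicities $\mu_\nu$. On block $\nu$, the sum $\sum_aL_a^2$ equals $k_\nu/\mu_\nu$. Hence $\mu_\nu=k_\nu$, the matrix trace restricts to $\tau$, and $t^0$ is exact. ∎

## 3. Equiangular Families of Operators

### 3.1. Simplices in Euclidean Space

From now on, $n=d^2$. The matrix $g$ has eigenvalues $d$ and $w$. It is therefore the Gram matrix of a basis $\pi_1,\dots,\pi_n$ of a Euclidean space $\mathcal E$. Put $e=d^{-1}\sum_i\pi_i$, so that $(e,\pi_i)=1$ and $(e,e)=d$. For any orthonormal basis $E_a$ of $\mathcal E$,

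$$
\sum_i\pi_i\otimes\pi_i=w\Big(\sum_aE_a\otimes E_a+e\otimes e\Big).\tag{12}
$$

Indeed, both sides, viewed as operators, send $\pi_j$ to $w(\pi_j+e)$.

On an algebra $\mathfrak A$ of dimension $d^2$, use the trace $\operatorname{tr}=\tau/d$ and the norm $\|X\|^2=\operatorname{tr}X^\dagger X$. For $\mathfrak A=M_d(\mathbb C)$ these are the usual ones. A *simplex* in $\mathfrak A$ is a family of $d^2$ Hermitian elements with

$$
\operatorname{tr}X_iX_j=g_{ij},\qquad\sum_iX_i=d\cdot1 .
$$

The simplices in $M_d(\mathbb C)$ are the families parametrized by orthogonal matrices in [3].

Identity (12) applies to any simplex, with $e=1$. Together with (5), it gives $\sum_iX_i^2=d\cdot1$.

Fix a block of size $k$, and let $\xi_i$ be the ordinary trace of $X_i$ in that block. Then $\xi_i=\operatorname{tr}X_iu$, where $u$ is $d/k$ times the unit of the block. Since $\operatorname{tr}u=k$ and $\operatorname{tr}u^2=d$, we get

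$$
\sum_i\xi_i=dk,\qquad\sum_i\xi_i^2=w(d+k^2).\tag{13}
$$

### 3.2. Simplices Close to Projectors

**Lemma 2.** *Let $X_i$ be a simplex in $\mathfrak A$. Suppose that there are orthogonal projectors $P_i\in\mathfrak A$ with $\sum_i\|X_i-P_i\|^2\le\eta^2$, where $\eta=1/100$. Then $\mathfrak A=M_d(\mathbb C)$, and every $P_i$ has rank 1.*

*Proof. Step 1: there are no blocks of intermediate size.* Take a block of size $k\ge2$, and let $r_i$ be the rank of $P_i$ in it. In this block, $\sum_i\operatorname{Tr}(X_i-P_i)^2\le\eta^2d/k$ and $\sum_i\operatorname{Tr}X_i^2=dk$. Consequently,

$$
\|r-\xi\|\le\eta\sqrt d,\qquad\Big(\sum_ir_i\Big)^{1/2}\ge\sqrt{dk}-\eta\sqrt d .
$$

The ranks are integers, so $\sum r_i\le\|r\|^2$. By (13),

$$
\sqrt k-\sqrt{\frac{d+k^2}{d+1}}\le2\eta .
$$

The difference of the two radicands is $(k-1)(d-k)/(d+1)\ge0$. Multiplying by the sum of the roots gives $(k-1)(d-k)\le4\eta(d+1)\sqrt k$. Hence $\sqrt k\,(d-k)\le12\eta d$. This implies first that $k\ge0.9d$, and then that

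$$
s:=d-k\le13\eta\sqrt d.\tag{14}
$$

There is room for at most one such block. All the others have size 1.

*Step 2: a large block is the whole algebra.* Suppose the large block exists and $s\ge1$. There are then $m=d^2-k^2$ blocks of size 1. Let $n_0$ count the indices with $r_i=0$. From (13),

$$
\sum_i(1-\xi_i)^2=s^2+\frac{d^2-k^2}{d+1}\le4s^2 .
$$

Therefore $\sqrt{n_0}\le2s+\eta\sqrt d\le27\eta\sqrt d$, which gives $n_0<0.1d$.

Now estimate $\sum_i\tau(P_i)=d\sum_i\|P_i\|^2$ in two ways. The total squared norm of the $X_i$ is $d^2$, of which $m$ lies in the blocks of size 1. The triangle inequality gives

$$
k(d^2-n_0)+d(\sqrt m-\eta)^2\le\sum_i\tau(P_i)\le d(d+\eta)^2 .
$$

Since $kd^2+dm-d^3=sdk$, it follows that $kn_0\ge sdk-5\eta d^2$. Thus $n_0>0.9d$, a contradiction.

*Step 3: the algebra is not commutative.* Suppose it is. Write the $X_i$ and the $P_i$ as the rows of $n\times n$ matrices $X$ and $N$. The entries of $N$ are 0 or 1. In the ordinary matrix norms,

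$$
XX^{\rm T}=dg,\qquad\|X\|_{\rm op}=d,\qquad\|N-X\|\le\eta\sqrt d .
$$

Hence

$$
\|NN^{\rm T}-dg\|\le2\eta d^{3/2}+\eta^2d\le0.03\,d^{3/2}.\tag{15}
$$

Each column of $X$ has squared norm $d$. The column sums of $N$ therefore satisfy $\rho_p\le(\sqrt d+y_p)^2$, with $y_p\ge0$ and $\sum_py_p^2\le\eta^2d$. Expanding and using $\sum_py_p\le\eta d^{3/2}$, we find $\sum_p\rho_p^2\le d^4+5\eta d^3$. Also $\sum_p\rho_p=\|N\|^2\ge(1-\eta)d^3$.

The $d^4-d^2$ off-diagonal entries of $NN^{\rm T}$ are nonnegative integers with sum

$$
\sum_p\rho_p(\rho_p-1)\le d^4-d^3+6\eta d^3 .
$$

At least $d^3-d^2-6\eta d^3\ge0.44d^3$ of them vanish. The corresponding entries of $dg$ equal $w\ge2/3$. So $\|NN^{\rm T}-dg\|\ge0.4d^{3/2}$, contradicting (15).

Thus $\mathfrak A=M_d(\mathbb C)$. Finally, $\operatorname{rank}P_i=\|P_i\|^2$ and $\big|\|P_i\|-1\big|\le\eta$, so each rank is 1. ∎

## 4. Characterization of the SIC Star-Product Scheme

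### 4.1. Algebra of Symbols

Let $T$ satisfy (1). Extend the scalar product bilinearly to the complexification of $\mathcal E$. Define a cyclic trilinear form $\mathsf t$ and a product by

$$
\mathsf t(\pi_i,\pi_j,\pi_k)=T_{ijk},\qquad(xy,z)=\mathsf t(x,y,z).
$$

By (1), $e$ is a unit and $\pi_i^2=\pi_i$. Multiplying the two tensor factors in (12) gives

$$
\sum_aE_a^2=d\,e.\tag{16}
$$

The failure of associativity is described by the form

$$
\alpha(x,y,z,u)=(xy,zu)-(yz,ux)=\big((xy)z-x(yz),\,u\big)
$$

and its partial trace

$$
\sigma(x,y)=\sum_a\alpha(x,E_a,E_a,y)=\sum_a(xE_a,E_ay)-d\,(x,y).
$$

Both forms vanish when one argument is $e$. Identity (12) gives

$$
R_{ijkl}=w\,\alpha(\pi_i,\pi_j,\pi_k,\pi_l),\qquad\sum_jR_{ijjl}=w^2\sigma(\pi_i,\pi_l).
$$

Applying (12) once more in each free index, we obtain

$$
\varepsilon(T)^2=w^6\big(\|\alpha\|^2+\|\sigma\|^2\big),\tag{17}
$$

where norms of forms are computed in the basis $E_a$.

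If $T$ is admissible, then $t_{abc}=d^{-1/2}\mathsf t(E_a,E_b,E_c)$ is a kernel with $A=\alpha/d$ and $M-1=\sigma/d$. Since $w\ge2/3$,

$$
\varepsilon(T)\le d\,\delta(t)\le5\,\varepsilon(T).\tag{18}
$$

For a simplex $X$, write $T^X_{ijk}=\operatorname{tr}X_iX_jX_k$, and let $\mathsf t^X$ be the corresponding form. The difference $\mathsf t-\mathsf t^X$ vanishes when one argument is $e$, so

$$
\|T-T^X\|^2=w^3\|\mathsf t-\mathsf t^X\|^2.\tag{19}
$$

The form $d^{-1/2}\mathsf t^X$ is an exact kernel. Combining (7), (18), and (19) gives

$$
\varepsilon(T)=O\big(\sqrt d\,\|T-T^X\|+\|T-T^X\|^2\big).\tag{20}
$$

### 4.2. Exact Solutions

**Theorem 3.** *An array $T$ satisfies (1) and $R=0$ if and only if $T_{ijk}=\operatorname{Tr}\Pi_i\Pi_j\Pi_k$ for rank-1 idempotents $\Pi_i\in M_d(\mathbb C)$ with $\operatorname{Tr}\Pi_i\Pi_j=g_{ij}$. The admissible solutions correspond bijectively to the labeled SIC-POVMs, up to unitary equivalence.*

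*Proof.* Such idempotents form a basis because $g$ is invertible. The operator $\sum_i\Pi_i-d\cdot1$ pairs to zero with each of them, so it vanishes. This gives (1), and associativity gives $R=0$.

Conversely, let $R=0$. The algebra of Sec. 4.1 is then associative. By (16), left multiplication by $x$ has trace $\sum_a(xE_a,E_a)=d(x,e)$. The trace form of the regular representation is therefore $d(x,y)$, which is nondegenerate. So the algebra is semisimple. By Wedderburn's theorem it is $\bigoplus_\nu M_{k_\nu}(\mathbb C)$, and $(x,y)=\operatorname{tr}xy$.

The derivation of (13) used only bilinear identities, so it applies to the $\pi_i$. Here the $\xi_i$ are ranks of idempotents, and hence

$$
0\le\sum_i\xi_i(\xi_i-1)=-w(k-1)(d-k).
$$

Every block thus has size 1 or $d$. If all had size 1, then $d\operatorname{tr}\pi_i\pi_j$ would be an integer. For $i\ne j$, however, it equals $d/(d+1)$. Hence the algebra is $M_d(\mathbb C)$. Each $\pi_i$ has trace $(\pi_i,e)=1$, so it has rank 1.

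Under (2), the antilinear map $x\mapsto x^*$ fixing every $\pi_i$ reverses products, and $\operatorname{Tr}x^*x>0$ for $x\ne0$. A positive involution of $M_d(\mathbb C)$ is the Hermitian adjoint in a suitable basis. So the $\pi_i$ are SIC projectors.

Finally, if two SIC-POVMs have the same $T$, then $\Pi_i\mapsto\Pi_i'$ extends to a $*$-automorphism. Every such automorphism is a unitary conjugation. ∎

In particular, the moduli and the cocycle identity imposed in [4] follow from (1), (2), and $R=0$.

### 4.3. Approximate Solutions

**Theorem 4.** *There are absolute constants $c,C>0$ with the following property. Let $d\ge2$, and let $T$ be admissible with $\varepsilon=\varepsilon(T)\le c\sqrt d$. Then there are a simplex $\Pi_i$ in $M_d(\mathbb C)$ and unit vectors $\psi_i\in\mathbb C^d$ such that*

$$
\sum_{i,j,k}\big|T_{ijk}-\operatorname{Tr}\Pi_i\Pi_j\Pi_k\big|^2\le\frac{C\varepsilon^2}d,\qquad
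\sum_i\big\|\Pi_i-|\psi_i\rangle\langle\psi_i|\big\|^2\le\frac{C\varepsilon^2}d.\tag{21}
$$

*For every simplex, the first sum is at least $\varepsilon^2/(Cd)$.*

*Proof.* By (18), Theorem 1 applies to $t$ when $c$ is small. It identifies $\mathcal E$ isometrically with the Hermitian part of some $\mathfrak A$, through $E_a\mapsto\sqrt d\,F_a$. Under this identification, the form $\mathsf t^0(x,y,z)=\operatorname{tr}xyz$ satisfies

$$
\|\mathsf t-\mathsf t^0\|=O(\varepsilon/\sqrt d).
$$

We next align the two units. Both $\mathsf t(e,\cdot,\cdot)$ and $\mathsf t^0(1,\cdot,\cdot)$ equal the scalar product. Moreover, $\|\mathsf t^0(x,\cdot,\cdot)\|=\sqrt d\,\|x\|$. Hence

$$
\sqrt d\,\|e-1\|=\|(\mathsf t^0-\mathsf t)(e,\cdot,\cdot)\|\le\sqrt d\,\|\mathsf t-\mathsf t^0\| .
$$

Both $e$ and $1$ have length $\sqrt d$. The plane rotation taking $e$ to $1$ therefore differs from the identity by $\sqrt{2/d}\,\|e-1\|$ in norm. Compose the identification with this rotation. By (6), this changes $\mathsf t^0$ by at most $3\sqrt2\,\|e-1\|$.

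The images $X_i$ of the $\pi_i$ now form a simplex. By (19), $\|T-T^X\|=O(\varepsilon/\sqrt d)$. Each $X_i^2-X_i$ is traceless, so (12) and $T_{iij}=g_{ij}$ give

$$
w\sum_i\|X_i^2-X_i\|^2=\sum_{i,j}|T^X_{iij}-T_{iij}|^2=O(\varepsilon^2/d).
$$

Let $P_i$ be the spectral projector of $X_i$ for eigenvalues above $1/2$. For real $\lambda$ we have $\operatorname{dist}(\lambda,\{0,1\})\le2|\lambda^2-\lambda|$. Thus

$$
\sum_i\|X_i-P_i\|^2=O(\varepsilon^2/d)=O(c^2).
$$

For small $c$, Lemma 2 applies and yields (21) with $\Pi_i=X_i$.

The lower bound follows from (20) if $\|T-T^\Pi\|\le\sqrt d$. Otherwise it is immediate from $\varepsilon\le c\sqrt d$. ∎

### 4.4. Example: Optimality of the Threshold

**Theorem 5.** *For every prime power $d\ge3$, there is an admissible $T$ with $\varepsilon(T)=O(\sqrt d)$ such that $\|T-T^\Pi\|\ge0.4d-O(1)$ for every simplex $\Pi$ in $M_d(\mathbb C)$.*

For such a residual, (21) would give a bounded distance. So Theorem 4 becomes false if $c$ is replaced by a sufficiently large constant.

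*Proof. Step 1: projectors.* Put $k=d-1$ and

$$
\mathfrak A=M_k(\mathbb C)\oplus\mathbb C^d\oplus\mathbb C^k ,
$$

which has dimension $d^2$. Label the minimal projectors of the second summand as $p_a$, $a\in\mathbb F_d$. Label those of the third as $p'_\chi$, where $\chi$ runs over the multiplicative characters of $\mathbb F_d$.

Let $M_k(\mathbb C)$ act on functions of $x\in\mathbb F_d^\times$. With a nontrivial additive character $\omega$, take the character vectors $u_{a\chi}(x)=k^{-1/2}\omega(ax)\chi(x)$, of the kind used in [13, 14]. Define three classes of projectors, of sizes $dk$, $k$, and $1$:

$$
P_{a\chi}=|u_{a\chi}\rangle\langle u_{a\chi}|+p_a+p'_\chi,\qquad P_x=|x\rangle\langle x|,\qquad P_\infty=0 .
$$

There are $d^2$ projectors in all. Nontrivial Gauss sums have modulus $\sqrt d$, which gives

$$
\tau(P_{a\chi}P_{a'\chi'})=d\,\delta_{aa'}\delta_{\chi\chi'}+\frac{d-\delta_{aa'}}k,\qquad
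\tau(P_xP_{a\chi})=1,\qquad\tau(P_xP_y)=k\delta_{xy}.
$$

*Step 2: a nearby simplex.* Let $V\subset\mathbb R^n$ consist of the vectors with zero sum on each class. On $V$, the map $v\mapsto\sum v_iP_i$ has traceless values. Its Gram operator $G$, with respect to $\operatorname{tr}$, has only the eigenvalues $1$ and $1-1/d$. The map $v\mapsto\sum v_i\pi_i$ has values orthogonal to $e$ and Gram operator $w$. Therefore

$$
\sum_iv_i\pi_i\mapsto\sum_i(\sqrt w\,G^{-1/2}v)_iP_i,\qquad e\mapsto1
$$

is an isometry. Extend it isometrically to the two remaining dimensions of $\mathcal E$. The images $X_i$ of the $\pi_i$ form a simplex.

Consider a class of size $m$. The mean of its $X_i$ lies within $m^{-1/2}$ of $d^{-1}\cdot1$, by a calculation with $g$. The means of the $P_i$ over the three classes are scalar on each of the three summands, with values

$$
(1/k,\,1/d,\,1/k),\qquad(1/k,\,0,\,0),\qquad(0,\,0,\,0).
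$$

These also lie within $O(m^{-1/2})$ of $d^{-1}\cdot1$. After the class means are subtracted, $X_i$ and $P_i$ differ by $O(1/d)$, because $\|\sqrt w\,G^{-1/2}-1\|_{\rm op}=O(1/d)$. Thus $Y_i=X_i-P_i$ satisfies $\|Y_i\|^2=O(1/m)$, and $\sum_i\|Y_i\|^2=O(1)$.

In the first two classes, $\|Y_i\|_{\rm op}\le\sqrt d\,\|Y_i\|=O(1)$. The unit vector $Y_\infty=X_\infty$ is orthogonal to the image of $V$. It is therefore a combination of the units of the three summands, each of which has trace at least $2/3$. So $\|Y_\infty\|_{\rm op}=O(1)$ as well. Expanding $(P_i+Y_i)^2$, we obtain

$$
\sum_i\|X_i^2-X_i\|^2=O(1).
$$

*Step 3: restoring admissibility.* The array $T^X$ satisfies (1) and (2), except for the condition on $T_{iij}$. The discrepancy $D_{ij}=g_{ij}-T^X_{iij}$ is real and has zero row sums. By (12) and Step 2, $\|D\|=O(1)$.

Let $H_{ij}=\delta_{ij}-1/n$. For a real matrix $B$ with zero row sums, define

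$$
\Lambda_{jkl}=\sum_i\big(H_{ij}H_{ik}B_{il}+H_{ik}H_{il}B_{ij}+H_{il}H_{ij}B_{ik}\big).
$$

This array is real and symmetric, and it sums to zero over each index. Direct expansion gives

$$
\tfrac13\|\Lambda\|^2=\sum_{i,l}B_{il}\Lambda_{iil}
=\sum_{i,j}\big[H_{ij}^2(BB^{\rm T})_{ij}+2H_{ij}B_{ij}B_{ji}\big]\ge\Big(1-\frac4n\Big)\|B\|^2 .
$$

Since $n\ge9$, the linear map $B\mapsto(\Lambda_{iil})$ is invertible on matrices with zero row sums. The solution of $\Lambda_{iil}=D_{il}$ satisfies $\|\Lambda\|^2\le6\|D\|^2=O(1)$. Hence $T=T^X+\Lambda$ is admissible, and (20) gives $\varepsilon(T)=O(\sqrt d)$.

*Step 4: distance from $M_d(\mathbb C)$.* For an exact kernel $t$, formula (5) shows that $\sum_{c,h}t_{ach}t_{bch}$ is the matrix of the orthogonal projection onto the center. By (6), these matrices for two exact kernels $t,t'$ differ by at most $2\|t-t'\|$.

The center of $\mathfrak A$ has dimension $2d$, while that of $M_d(\mathbb C)$ has dimension 1. Their kernels are therefore at distance at least $\tfrac12\sqrt{2d-1}$. Rescaling as in (19) gives

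$$
\|T^X-T^\Pi\|\ge\tfrac12w^{3/2}\sqrt{d(2d-1)}\ge0.4d .
$$

Since $\|T-T^X\|=O(1)$, the theorem follows. ∎

## 5. Qubits and Other Probability Representations

### 5.1. Star-Product Kernel for Qubits

For $d=2$, solving the linear conditions (1) and (2) leaves one real parameter:

$$
T_{ijk}=\frac13\Big(\delta_{ij}+\delta_{jk}+\delta_{ki}-\frac{{\rm i}\lambda}{\sqrt3}\,\epsilon_{ijk}\Big).
$$

Here $\epsilon$ is antisymmetric, with $\epsilon_{123}=\epsilon_{134}=\epsilon_{142}=\epsilon_{432}=1$. The product of Sec. 4.1 is the product of Pauli matrices with its antisymmetric part multiplied by $\lambda$. In an orthonormal basis of $e^\perp$,

$$
\alpha_{abcf}=\tfrac12(1-\lambda^2)(\delta_{ab}\delta_{cf}-\delta_{bc}\delta_{af}).
$$

Formula (17) gives $\varepsilon=\frac{8\sqrt6}{27}|1-\lambda^2|$. The zeros $\lambda=\pm1$ are the two orientations of the tetrahedron in the Bloch ball. Near them, the residual is proportional to the distance, as Theorem 4 requires.

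### 5.2. Relation to Mutually Unbiased Bases

Complete sets of mutually unbiased bases (MUBs) also define a star-product scheme [15]. Split $d(d+1)$ indices into $d+1$ classes of size $d$. Put $g_{ij}=\delta_{ij}$ within a class, $g_{ij}=1/d$ between classes, and $w=1$. Replace the sum rule in (1) by $\sum_{k\in\mathcal C}T_{ijk}=g_{ij}$ for each class $\mathcal C$.

**Proposition 6.** *With these changes, the admissible solutions of $R=0$ are precisely the following:*

1. *the triple products of complete sets of MUBs in $\mathbb C^d$;*
2. *the arrays $T_{ijk}=|\ell_i\cap\ell_j\cap\ell_k|/d$, where the $\ell_i$ are the lines of an affine plane of order $d$, grouped into parallel classes.*

*Proof.* The matrix $g$ is positive semidefinite of rank $d^2$, and its kernel is spanned by differences of class indicators. It is thus the Gram matrix of vectors $\pi_i$ spanning a space of dimension $d^2$, with all class sums equal to one vector $e$. The new sum rule makes $\mathsf t$ well defined.

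Identities (12) and (16) still hold. As in Theorem 3, $R=0$ gives a direct sum of matrix algebras in which the $\pi_i$ are orthogonal projectors. In a block of size $k$, we now have $\sum\xi_i=(d+1)k$ and $\sum\xi_i^2=d+k^2$. Again $k=1$ or $k=d$.

A block of size $d$ gives MUBs. Otherwise the $\pi_i$ are indicators of subsets of a $d^2$-element set with $|\ell_i\cap\ell_j|=d\,g_{ij}$, and these subsets form an affine plane.

Conversely, in either case the projectors have Gram matrix $g$ and span an associative algebra of dimension $d^2$. So the array is admissible and $R=0$. ∎

A common $C^*$-algebraic framework for MUBs and finite planes was introduced in [16]. Proposition 6 shows that the star-product equations allow nothing between the two. For SIC-POVMs the classical alternative disappears, because $d/(d+1)$ cannot be the size of an intersection.

## 6. Conclusions

The associativity relation of [3], together with the linear conditions (1) and (2), is a complete system of equations for SIC-POVMs. It determines the matrix algebra, the rank of the projectors, and the moduli of their triple products.

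For residuals up to $c\sqrt d$, the distance from an admissible array to the triple products of a simplex on $\mathbb C^d$ is of order exactly $\varepsilon/\sqrt d$. The simplex constructed in the proof is correspondingly close to rank-1 projectors. In prime-power dimensions, Gauss sums show that the threshold cannot be raised by more than a constant factor.

The constants $c$ and $C$ have not been computed. Theorem 4 produces an approximate SIC-POVM and does not assert that an exact one lies nearby.
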